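\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ld}{\lambda}
\newcommand{\en}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Integration of the ``delay'' reductions of the Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joshi and Spicer reduced the Toda hierarchy to a hierarchy of delay-differential equations with Lax pairs. We integrate the scaling case of this hierarchy, for every flow and every non-zero delay, in the class of real solutions bounded as $\eta\to-\infty$. These solutions correspond bijectively to explicit spectral data containing an arbitrary measure, and they are given by Fredholm determinants. The exact strip of meromorphy of each solution is found. Some solutions are meromorphic in the whole plane, while others have movable natural boundaries. Hence no scaling member of the hierarchy has the Painlev\'e property.
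\end{abstract}
\maketitle

\section{Introduction}

The Toda lattice is a basic integrable model, and its reductions are a source of new special functions. A reduction that mixes the lattice variable with time gives a delay-differential equation. Equations of this kind were found by symmetry methods \cite{QCS,LW} and were proposed as analogues of the Painlev\'e equations \cite{GRM}. Joshi \cite{J} derived one from the Toda equation by the direct method. Joshi and Spicer \cite{JS} extended it to a hierarchy and gave a Lax pair for each member.

In \cite{JS} the Lax pairs are taken as an indication of integrability, and the extent of the analogy with the Painlev\'e equations is left open. The last section of \cite{J} names two difficulties: the meromorphy of the solutions, and a monodromy problem of an unfamiliar type. In this paper we turn the Lax pairs into an invertible transform, and we use it to decide the question of meromorphy.

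Later work on delay Painlev\'e equations has treated singularity confinement \cite{St}, the growth of meromorphic solutions \cite{HK}, and special or formal solutions \cite{Be,GSV,MNM}. The closest precedent for our solutions is the melting crystal partition function of Nakatsu and Takasaki \cite{NT}, a Toda tau function in which a lattice shift rescales the times. It is built on a single geometric progression, as are the self-similar soliton systems of \cite{Sp}, and we claim no novelty for the existence of such special solutions. We know of no earlier classification of solutions, or determination of their domains of meromorphy, for any scaling member of the hierarchy.

Let $L$ be the Jacobi matrix $(Ly)_n=u_ny_{n+1}+v_ny_n+u_{n-1}y_{n-1}$, $n\in\Z$. Fix $m\ge1$, which is $r+1$ in the notation of \cite{JS}. Put $\cP_n=(L^m)_{nn}$ and $\cQ_n=2u_n(L^m)_{n,n+1}$. The $m$th Toda flow is
\[
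\dot u_n=u_n(\cP_{n+1}-\cP_n),\qquad \dot v_n=\cQ_n-\cQ_{n-1}.
\]
Equivalently, $\dot L=[U,L]$, where $U$ is the upper triangular matrix with $U+U^T=2L^m$.

The reductions of \cite{JS} are $(u_n,v_n)=\dot\sigma^{1/m}(H(\eta),G(\eta))$, with $\eta=\sigma(t)+\nu(n)$ and $\ddot\sigma=-mc\dot\sigma^2$ for a constant $c$. Since $\sigma$ takes all real values, the shifted argument is a function of $\eta$ only when $\nu(n+1)-\nu(n)$ is a constant $h$. Writing $\ol F(\eta)=F(\eta+h)$ and $\ul F(\eta)=F(\eta-h)$, we have
\[
H'-cH=H(\ol\cP-\cP),\qquad G'-cG=\cQ-\ul\cQ ,
\]
where $\cP,\cQ$ are now evaluated on the shifts of $H,G$. The case $c=0$ describes travelling waves. We treat the scaling case $c\ne0$, with $h\neq0$. The extra constant that occurs for $m=1$ in \cite{J} is then removed by shifting $G$.

\subsection{Spectral Method}
The reflection $\eta\mapsto-\eta$ changes the signs of $c$, of $h$ and of the right sides. The lattice reflection $H\mapsto\ul H$, $h\mapsto-h$ also changes the sign of the right sides. After a rescaling we may therefore take
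\begin{equation}\label{red}
H'-\tfrac1mH=\en H(\ol\cP-\cP),\qquad G'-\tfrac1mG=\en(\cQ-\ul\cQ),\qquad h=m\log q,
\end{equation}
with $0<q<1$ and $\en=\pm1$. For odd $m$ the map $G\mapsto-G$ changes the sign of $\en$, and we always take $\en=1$. The system is polynomial in $H^2$ and $G$ once its first equation is multiplied by $H$.

Through $(u_n,v_n)=t^{-1/m}(H,G)(\log t+nh)$, solutions of \eqref{red} on $\R$ are the same as solutions for $t>0$ of
\begin{equation}\label{lat}
\dot L=\en[U,L],\qquad L_{j+1,k+1}(t)=qL_{jk}(q^mt).
\end{equation}

\begin{definition}
A solution of \eqref{red} is \emph{left-bounded} if it is real and $C^1$ on $\R$, is bounded as $\eta\to-\infty$, and has $H\not\equiv0$. It is \emph{normalised} if $e^{-\eta/m}H\to1$ as $\eta\to-\infty$.
\end{definition}

Nothing is assumed as $\eta\to+\infty$. We attach a spectral measure to each such solution, in the manner of Moser and Berezanskii for finite and semi-infinite lattices \cite{Mo,Bz}. The measures that arise are, up to normalisation, the classical solutions of the Stieltjes--Wigert moment problem studied in \cite{CK}, now allowed on both half-lines. Their Laplace transforms solve a linear pantograph equation of the type studied by Kato and McLeod \cite{KM}.

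\subsection{Outline of Paper}
Section 2 determines the spectral data. Section 3 proves that they classify the left-bounded solutions (Theorem \ref{main}). Section 4 finds the strip of meromorphy of each solution (Theorem \ref{sing}). Section 5 relates the construction to the Lax pairs of \cite{JS}, and Section 6 contains concluding remarks. Throughout, $K$ denotes positive constants.

\section{Spectral data for the reduced hierarchy}

\subsection{Behaviour of a left-bounded solution}

\begin{prop}\label{decay}
For every left-bounded solution, $e^{-\eta/m}(H,G)$ has a limit $(\alpha,\beta)$ as $\eta\to-\infty$, and $\alpha\ne0$.
\end{prop}

\begin{proof}
The matrix $A=U-L^m$ is antisymmetric, so $\frac d{dt}(L^2)_{nn}=2\en\sum_kA_{nk}(L^2)_{nk}$. The summand is antisymmetric in $n,k$ and vanishes for $|n-k|>2$. Hence $E=G^2+H^2+\ul H^2$ satisfies
\[
E'-\tfrac2mE=\sum_{j=1}^2\bigl(Y_j(\eta)-Y_j(\eta-jh)\bigr),
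\]
where the $Y_j$ are polynomials in the shifts of $H,G$. The integral of the right side over $[\eta,0]$ stays bounded, so $E$ is integrable at $-\infty$. As $E'$ is bounded there, $E\to0$.

Let $X=(H,G)$, $M(\eta)=\sup_{\xi\le\eta}|X(\xi)|$ and $d=(m+1)|h|$. Then $|X'-X/m|\le KM(\eta+d)^{m+1}$. Variation of constants on $[\eta,\eta+a]$ gives
\[
M(\eta)\le\bigl(e^{-a/m}+o(1)\bigr)M(\eta+a+d)\qquad(\eta\to-\infty).
\]
Since $a>0$ is arbitrary, $M=O(e^{\gamma\eta})$ for every $\gamma<1/m$. Taking $(m+1)\gamma>1/m$ shows that $(e^{-\eta/m}X)'$ is integrable at $-\infty$, so the limit exists.

Finally, the first equation of \eqref{red} shows that $H$ has no zeros and that $\log|e^{-\eta/m}H|$ has an integrable derivative at $-\infty$. Thus $\alpha\ne0$.
\end{proof}

A translation of $\eta$, and if necessary $H\mapsto-H$, normalises the solution. Then $L(t)$ extends continuously to $t=0$, with value
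\[
L_0:\qquad u_n=q^n,\quad v_n=\beta q^n .
\]
Moreover $|u_n|+|v_n|\le Kq^n$ on each half-line $n\geq N$, locally uniformly in $t\ge0$.

\subsection{Admissible measures}
We write $\ld=1/x$ and $(a;q)_\infty=\prod_{k\ge0}(1-aq^k)$. Define
\begin{gather*}
e_n(x)=q^{n(n-1)/2}x^n,\qquad \Theta(x)=\sum_{n\in\Z}e_n(x)=(q;q)_\infty(-x;q)_\infty(-q/x;q)_\infty,\\
C(z)=\prod_{k\ge0}\bigl(1+\beta q^{k+1}z+q^{2k+1}z^2\bigr),\qquad \frac1{C(z)}=\sum_{j\ge0}f_jz^j,\qquad \psi_n=\sum_{j\ge0}f_je_{n+j}.
\end{gather*}
Since $|f_j|\le K^j$, the function $\psi_0$ is entire, and $\psi_0(0)=1$. The coefficients satisfy $(1-q^j)f_j+q\beta f_{j-1}+qf_{j-2}=0$. Together with $\ld e_n=q^{n-1}e_{n-1}$ and $e_{n+l}(x)=e_l(x)e_n(q^lx)$, this gives
\begin{equation}\label{psi}
L_0\psi=\ld\psi,\qquad \psi_{n+l}(x)=e_l(x)\psi_n(q^lx).
\end{equation}
In particular $\psi_n/e_n\to1$ as $n\to+\infty$. For large $|z|$ we also have
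\begin{equation}\label{gen}
\hat\psi(x,z):=\sum_{n\in\Z}\psi_n(x)z^n=\frac{\Theta(xz)}{C(1/z)} .
\end{equation}

Call a non-zero positive Radon measure $\rho$ on $\R\setminus\{0\}$ \emph{self-similar} if
\begin{equation}\label{pear}
\int F(x)\,d\rho=\int F(qx)\,x^2\,d\rho\qquad\text{for all Borel }F\ge0.
\end{equation}
With $D=\{q<|x|\le1\}$, this is equivalent to
\begin{equation}\label{unfold}
\int F\,d\rho=\sum_{l\in\Z}\int_DF(q^lx)\,e_l(x)^2\,d\rho .
\end{equation}
So $\rho|_D$ is an arbitrary non-zero finite measure, and every power $x^k$, $k\in\Z$, is $\rho$-integrable.

\begin{definition}
A pair $(\beta,\rho)$ is \emph{admissible} if $\rho$ is self-similar, the $\psi_n$ are orthonormal in $L^2(\rho)$, and, when $m$ is odd, $\rho$ is carried by $x>0$.
\end{definition}

\begin{prop}\label{data}
Let $\rho$ be self-similar, and carried by $x>0$ if $m$ is odd. Then $(\beta,\rho)$ is admissible exactly in the following two cases.
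\begin{enumerate}
\item[(I)] $|\beta|<1+q^{-1}$, and $\int_D\Theta(\pm x)^2\,d\rho=C(\pm1)^2$ for both signs.
\item[(II)] $\beta=B/q+1/B$ with $0<|B|\le q$, the measure $\rho$ is carried by $Bq^\Z$, and $\rho\{B\}=(q;q)_\infty^{-2}$.
\end{enumerate}
The map $(\beta,\rho)\mapsto\rho|_D/\rho(D)$ is a bijection from the pairs of type {\rm(I)} onto the probability measures on $D$ (on $(q,1]$ if $m$ is odd) other than $\delta_{1}$ and $\delta_{-1}$.
\end{prop}

\begin{proof}
By \eqref{psi} and \eqref{unfold}, $\int\psi_j\psi_k\,d\rho=\int_D\sum_l\psi_{j+l}\psi_{k+l}\,d\rho$. So orthonormality holds if and only if $\psi(x)\in\ell^2(\Z)$ for $\rho$-almost every $x$ and
\begin{equation}\label{pars}
\int_D|\hat\psi(x,z)|^2\,d\rho=1\qquad\text{for almost all }|z|=1 .
\end{equation}
Also, $\psi(x)\in\ell^2(\Z)$ if and only if the right side of \eqref{gen} has no pole in $|z|\ge1$.

Suppose that $|\beta|<1+q^{-1}$. Then $C$ has no zero in $|z|\le1$, and \eqref{pars} reads
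\[
\int_D\Theta(xz)\Theta(x/z)\,d\rho=C(z)C(1/z).
\]
Both sides are holomorphic on $\C\setminus\{0\}$ and satisfy $F(qz)=F(z)/(qz^2)$. Comparing Laurent coefficients, any such $F$ is a linear combination of $\sum_{n\text{ even}}q^{n^2/4}z^n$ and $\sum_{n\text{ odd}}q^{n^2/4}z^n$. It is therefore determined by $F(1)$ and $F(-1)$, which gives (I).

On this interval of $\beta$ the ratio $C(-1)/C(1)$ decreases strictly from $\infty$ to $0$. The only zero of $\Theta(\mp x)$ in $D$ is $x=\pm1$. Hence each probability measure other than $\delta_{\pm1}$ determines one value of $\beta$ and one multiplicative constant. This proves the last assertion.

Suppose that $|\beta|\ge1+q^{-1}$, and write $\beta=B/q+1/B$ with $0<|B|\le q$. Then $C(z)=(-Bz;q)_\infty(-qz/B;q)_\infty$. The zero $z=-q/B$ of $C(1/z)$ must be cancelled in \eqref{gen}, which forces $x\in Bq^\Z$. Now
\begin{equation}\label{bessel}
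\hat\psi(B,z)=(q;q)_\infty\frac{(-Bz;q)_\infty}{(-B/z;q)_\infty}
\end{equation}
has no pole in $|z|\ge1$ and has modulus $(q;q)_\infty$ on $|z|=1$. Since $D$ may be replaced by any fundamental domain of $x\mapsto qx$, we obtain (II).
\end{proof}

The orthogonality in case (II) is that of the $q$-Bessel functions in \cite{KS}. Self-adjoint extensions of $L_0$ for $\beta=0$ are studied in \cite{IS}.

\section{Solution of the reduced hierarchy}

For an admissible pair, put
\begin{equation}\label{gram}
g_{jk}(t)=\int\psi_j\psi_k\,e^{-2t\ld^m}d\rho,\qquad g^{(N)}=(g_{jk})_{j,k\ge N},
\end{equation}
and
\[
\tau(t)=\det g^{(0)}(t),\qquad \kappa(t)=\frac{[g^{(0)}(t)^{-1}]_{01}}{[g^{(0)}(t)^{-1}]_{00}} .
\]
We shall see that $g^{(N)}-I$ is of trace class, so that $\tau$ is a Fredholm determinant.

\begin{theorem}\label{main}
If $m$ is even and $\en=-1$, then \eqref{red} has no left-bounded solution. If $\en=1$, its normalised left-bounded solutions are in bijection with the admissible pairs $(\beta,\rho)$. The solution belonging to a pair is given, with $t=e^\eta$ and $H>0$, by
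\begin{equation}\label{sol}
H^2=t^{2/m}\,\frac{\tau(t)\,\tau(q^{2m}t)}{\tau(q^mt)^2},\qquad G=t^{1/m}\bigl(\beta+\kappa(t)-q^{-1}\kappa(q^{-m}t)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: linearisation.} Take a normalised solution, with either sign of $\en$. The compression of $U(t)$ to $\ell^2(n\ge N)$ is bounded and norm continuous for $t\ge0$. Solve $\dot V=-\en VU$, $V(0)=I$, on each of these spaces. The solutions are invertible and upper triangular, with positive diagonal. They are consistent for different $N$, so they define a matrix $V(t)$ with rows in $\ell^2$.

The matrix $Y=VL-L_0V$ satisfies $\dot Y=-\en YU$ and $Y(0)=0$. Each of its rows is supported on a half-line, so $Y=0$. Hence $g=VV^T$ is positive definite on finitely supported vectors, and
\begin{equation}\label{lin}
L_0g=gL_0,\qquad \dot g=-2\en L_0^mg,\qquad g(0)=I,\qquad g_{j+1,k+1}(t)=g_{jk}(q^mt).
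\end{equation}
The last identity follows from \eqref{lat} and the uniqueness of $V$.

\emph{Step 2: the measure.} Let $y$ be real and finitely supported, and let $M_k(t)=y^TL_0^kg(t)y$. Since $M_{i+j}=(L_0^iy)^Tg\,L_0^jy$, the $M_k(t)$ are the moments of a positive measure $\mu_y^t$ in the variable $\ld$. Also $\dot M_k=-2\en M_{k+m}$, so all even derivatives of $M_0$ are non-negative. Taylor's formula gives
\[
2\sum_{j\ge0}\frac{M_0^{(2j)}(t)}{(2j)!}\,s^{2j}\le M_0(t+s)+M_0(t-s),\qquad0<s<t .
\]
This is Bernstein's argument (see \cite{Bo}), and it has two consequences. First, $M_0$ is real analytic for $t>0$, by the Lagrange remainder of even order. By polarisation, so is every $M_k$. Second, $\int\cosh(2s\ld^m)\,d\mu_y^t<\infty$, so $\mu_y^t$ is determined by its moments.

Comparing Taylor series of the moments, we get $\mu_y^{t'}=e^{-2\en(t'-t)\ld^m}\mu_y^t$ for $t'$ near $t$. Thus $\mu_y=e^{2\en t\ld^m}\mu_y^t$ does not depend on $t$. Letting $t\to0$, with monotone convergence where $\en\ld^m\ge0$ and dominated convergence elsewhere, gives $\mu_y(\R)=|y|^2$.

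Signed measures with an exponential moment are determined by their moments. Polarisation therefore gives a unique positive semidefinite matrix of measures $\mu=(\mu_{jk})$ such that
\begin{equation}\label{mom}
L_0^lg(t)=\int\ld^le^{-2\en t\ld^m}d\mu\quad(l\ge0,\ t>0),\qquad \mu(\R)=I .
\end{equation}
For the same reason $L_0\mu=\ld\mu$, and by \eqref{lin} the measure $\mu_{j+1,k+1}$ is the image of $\mu_{jk}$ under $\ld\mapsto q\ld$.

Since $0\le\mu(\{0\})\le I$, the columns of $\mu(\{0\})$ lie in $\ell^2(\Z)$. They solve $y_{n+1}+\beta y_n+q^{-1}y_{n-1}=0$, so they vanish. Next consider the density matrix of $\mu$ with respect to $\sum_j2^{-|j|}\mu_{jj}$. Almost everywhere it is positive semidefinite, with $j$th diagonal entry at most $2^{|j|}$. So each column $y$ is a solution of $L_0y=\ld y$ of at most exponential growth. The constant Wronskian $q^n(y_{n+1}\psi_n-y_n\psi_{n+1})$ tends to $0$ as $n\to+\infty$, so $y$ is a multiple of $\psi(1/\ld)$. By symmetry,
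\[
d\mu_{jk}=\psi_j\psi_k\,d\rho
\]
for a positive Radon measure $\rho$ in $x=1/\ld$. It is unique because $\psi_0^2+\psi_1^2>0$.

The $\psi_n$ are orthonormal by \eqref{mom}. The shift property of $\mu$ and \eqref{psi} give \eqref{pear}. If $\rho$ gave mass to $\{\en x^m<0\}$, then \eqref{unfold} and $\psi_0(0)=1$ would give
\[
g_{00}(t)\ge\sum_{l\gg0}K^{-l}q^{l^2}\exp(2tq^{-ml})=\infty .
\]
This excludes $\en=-1$ for even $m$. For $\en=1$ it shows that $(\beta,\rho)$ is admissible, and $g$ is given by \eqref{gram}.

\emph{Step 3: reconstruction.} Now start from an admissible pair, with $\en=1$. We have $\ld^m\ge0$ on the support of $\rho$. So for $\Re t\ge0$ the trace norm satisfies
\begin{equation}\label{tr}
\|g^{(N)}(t)-I\|_1\le2|t|\sum_{n\ge N}\int\ld^m\psi_n^2\,d\rho=2|t|\sum_{n\ge N}(L_0^m)_{nn}<\infty .
\end{equation}
By dominated convergence, $g^{(N)}$ is holomorphic in this norm for $\Re t>0$. For $t>0$ it is positive and injective, hence invertible.

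Let $W_n$ be the closed span of $\{\psi_k\}_{k\ge n}$ in $L^2(\rho)$. The inner product $\langle\cdot,\cdot\rangle_t$ of $L^2(e^{-2t\ld^m}\rho)$ gives an equivalent norm on $W_n$, and multiplication by $\ld$ maps $W_n$ boundedly into $W_{n-1}$. Define an upper triangular matrix $R(t)$ and functions $\Psi_n(x,t)$ by
\begin{equation}\label{R}
R_{nk}=\frac{[(g^{(n)})^{-1}]_{nk}}{[(g^{(n)})^{-1}]_{nn}^{1/2}}\quad(k\ge n),\qquad \Psi_n=\sum_{k\ge n}R_{nk}\psi_k .
\end{equation}
For $\langle\cdot,\cdot\rangle_t$, the function $\Psi_n$ is a unit vector of $W_n$ orthogonal to $W_{n+1}$. Since $\bigcap_nW_n=0$, the $\Psi_k$ with $k\ge n$ form an orthonormal basis of $W_n$.

The function $\ld\Psi_n$ lies in $W_{n-1}$ and is orthogonal to $W_{n+2}$. Hence $L\Psi=\ld\Psi$ for a Jacobi matrix $L(t)$, that is, $LR=RL_0$. Two diagonals of this identity give
\begin{equation}\label{uv}
u_n=q^n\frac{R_{n+1,n+1}}{R_{nn}},\qquad v_n=\beta q^n+q^n\frac{R_{n,n+1}}{R_{nn}}-q^{n-1}\frac{R_{n-1,n}}{R_{n-1,n-1}} .
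\end{equation}

Differentiating the orthonormality relations gives
\[
\langle\dot\Psi_j,\Psi_k\rangle_t+\langle\Psi_j,\dot\Psi_k\rangle_t=2(L^m)_{jk}.
\]
As $\dot\Psi_j\in W_j$, it follows that $\dot\Psi=U\Psi$, and so $\dot L=[U,L]$. By \eqref{psi} and \eqref{pear}, $g_{j+1,k+1}(t)=g_{jk}(q^mt)$, which gives the second identity of \eqref{lat}. By \eqref{tr}, $L(t)\to L_0$ as $t\to0$. We have thus built a normalised left-bounded solution. Cramer's rule gives $R_{nn}^2=\tau(q^{m(n+1)}t)/\tau(q^{mn}t)$, and \eqref{uv} becomes \eqref{sol}.

\emph{Step 4: the two constructions are inverse.} If we start from a solution, then $V^{-1}$ is upper triangular with positive diagonal, and $V^{-1}gV^{-T}=I$. Hence $V^{-1}=R$, and Step 3 returns $V^{-1}L_0V=L$. If we start from a pair, then $\dot R=UR$ and $R(0)=I$ give $R=V^{-1}$. So Step 1 returns the matrix \eqref{gram}, and the uniqueness in Step 2 returns $\rho$.
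\end{proof}

The theorem gives sharp thresholds for existence and uniqueness.

\begin{cor}\label{thr}
Let $\en=1$. Consider the real solutions on $\R$ with $e^{-\eta/m}(H,G)\to(1,\beta)$ as $\eta\to-\infty$.
\begin{enumerate}
\item For odd $m$, one exists if and only if $\beta\ge2q^{-1/2}$. It is unique if and only if $\beta=2q^{-1/2}$ or $\beta\ge1+q^{-1}$.
\item For even $m$, one exists for every $\beta$. It is unique if and only if $|\beta|\ge1+q^{-1}$.
\end{enumerate}
Whenever uniqueness fails, the solutions form an infinite-dimensional family.
\end{cor}

\begin{proof}
Case (II) of Proposition \ref{data} covers $|\beta|\ge1+q^{-1}$. Case (I) says that the strictly decreasing function $C(-1)^2/C(1)^2$ of $\beta$ equals the mean of $p(x)=\Theta(-x)^2/\Theta(x)^2$ with respect to $\Theta(x)^2\rho|_D$. (An atom at $x=-1$ contributes only to the numerator of this mean.)

The computation \eqref{bessel} remains valid for $q<B<1$, so $\delta_B$ belongs to $\beta=B/q+1/B$. Hence on $(q,1]$ the function $p$ has minimum $0$ and attains its maximum only at $q^{1/2}$, where $\beta=2q^{-1/2}$. On all of $D$ it takes every value in $[0,\infty]$. Prescribing a mean strictly between the extreme values is one linear condition, which an infinite-dimensional set of positive measures satisfies.
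\end{proof}

\section{Singularities of the solutions}

An absolutely continuous measure is self-similar exactly when
\begin{equation}\label{dens}
d\rho=x^{-2}\exp\Bigl(\frac{\log^2|x|}{\log q}\Bigr)\,\omega(x)\,dx,\qquad\omega(qx)=\omega(x).
\end{equation}
Let $\theta\in[0,\infty]$ be the supremum of those $a>0$ for which $\rho$ has this form, with both functions $\omega(\pm e^y)$ holomorphic in $|\Im y|<a$. Put $\theta=0$ if there is no such $a$. By Proposition \ref{data}, every value of $\theta$ occurs.

\begin{theorem}\label{sing}
Let $(H,G)$ be the solution belonging to $(\beta,\rho)$.
\begin{enumerate}
\item[(a)] $H^2$ and $G$ extend meromorphically to the strip $|\Im\eta|<\frac\pi2+m\theta$.
\item[(b)] The pair $(H^2,G)$ extends meromorphically to no wider strip. In particular, it is meromorphic on $\C$ if and only if $\theta=\infty$.
\item[(c)] If $\rho$ is carried by finitely many orbits $xq^\Z$, then the lines $\Im\eta=\pm\pi/2$ are natural boundaries of the solution. That is, for no $\eta_*$ on these lines do $H^2$ and $G$ extend meromorphically to neighbourhoods of all the points $\eta_*+nh$, $|n|\le m+1$.
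\end{enumerate}
\end{theorem}

For $m=1$, equation \eqref{red} expresses all shifts of $H^2,G$ rationally through $H^2,G$ and their derivatives. In that case (c) rules out continuation of the pair across any single point.

The proof compares the solution with the functions
\[
s_k(t)=\int x^ke^{-2t\ld^m}d\rho,\qquad k\in\Z .
\]
By \eqref{pear} they satisfy the linear pantograph system
\begin{equation}\label{pant}
\dot s_k=-2s_{k-m},\qquad s_k(q^mt)=q^ks_{k+2}(t).
\end{equation}
Paths below lie on the Riemann surface of $\log t$ and start at a point $t_0>0$. By \eqref{pant}, all the $s_k$ continue to any simply connected domain to which $s_0,\dots,s_{m-1}$ continue.

\subsection{From the linear system to the solution}

\begin{lemma}\label{A}
Suppose that the $s_k$ continue analytically along a path $\Gamma$. Then the following hold uniformly on a neighbourhood of $\Gamma$.
\begin{enumerate}
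\item For $\delta=0,1$, the continuation of $s_{\delta,l}(t):=s_\delta(q^{ml}t)$ equals $s_\delta(0)+O(q^{ml})$ as $l\to+\infty$.
\item In case {\rm(I)}, each $g^{(N)}-I$ continues as a holomorphic function with values in the trace class, and its trace norm is $O(q^{mN})$ as $N\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $s_{\delta,l}$ is a constant multiple of $s_{\delta+2l}$, so it continues. Write $\delta-m=\delta'-2i$ with $\delta'\in\{0,1\}$ and $0\le i\le m$. By \eqref{pant}, $\dot s_{\delta,l}$ equals $q^{ml}s_{\delta',l-i}$ times a constant independent of $l$. Let $M_l$ be the supremum of $|s_{0,l}|$ and $|s_{1,l}|$ on a compact neighbourhood of $\Gamma$. Integration from $t_0$ gives
\[
M_l\le K+Kq^{ml}\max(M_{l-m},\dots,M_l).
\]
So $M_l$ is bounded for $l\geq0$. A second integration proves (1), since (1) holds at $t_0$.

Let $S_{jk}(t)=\int e_je_ke^{-2t\ld^m}d\rho$. If $j+k=2l+\delta$, then \eqref{pant} gives
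\[
S_{jk}(t)=q^{((j-k)^2-\delta)/4}s_{\delta,l}(t).
\]
By (1), $\sum_{j,k\ge N}|S_{jk}(t)-S_{jk}(0)|=O(q^{mN})$. In case (I), $C$ has no zero in the closed unit disc. So the upper triangular Toeplitz matrix $T=(f_{k-j})_{j,k\ge N}$ is bounded and boundedly invertible. Since $\psi_n=\sum_jf_je_{n+j}$, we have
\begin{equation}\label{TST}
g^{(N)}(t)=TS^{(N)}(t)T^T=I+T\bigl(S^{(N)}(t)-S^{(N)}(0)\bigr)T^T ,
\end{equation}
and (2) follows.
\end{proof}

\begin{lemma}\label{B}
The $s_k$ are holomorphic in the sector $|\arg t|<\frac\pi2+m\theta$, and they do not all extend to a wider sector.
\end{lemma}

\begin{proof}
The integrals converge for $\Re t>0$. If $\theta>0$, rotate both half-lines of integration through an angle $\varphi$ with $|\varphi|<\theta$. The Gaussian factor in \eqref{dens} permits this, and the result is holomorphic for $|\arg t-m\varphi|<\pi/2$.

Conversely, suppose that all the $s_k$ are holomorphic for $|\arg t|<\frac\pi2+\vartheta$, with $\vartheta>0$. Let $\delta\in\{0,1\}$. By Lemma \ref{A}, $s_\delta$ is bounded as $t\to0$ in closed subsectors. By \eqref{pant},
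\[
s_\delta(q^{-ml}t)=q^{l(l+1-\delta)}s_{\delta-2l}(t).
\]
Here $s_{\delta-2l}$ is $(-2)^{-j}$ times the $j$th derivative of one of $s_0,\dots,s_{m-1}$, with $j\le2l$. By Cauchy's estimates it is $O(K^l(2l)!)$ on compact sets. So $s_\delta$ is also bounded as $t\to\infty$ in closed subsectors.

Let $\varrho_\delta$ be the image of $x^\delta\rho$ under $\xi=2\ld^m$. For $\Re z<0$,
\[
\int_0^\infty\frac{d\varrho_\delta(\xi)}{\xi-z}=\int_0^\infty e^{tz}s_\delta(t)\,dt .
\]
Rotating the ray on the right continues this function to $-\vartheta<\arg z<2\pi+\vartheta$. By Stieltjes inversion, $\varrho_\delta$ has a density holomorphic in $|\arg\xi|<\vartheta$. For odd $m$ the measure $\varrho_0$ determines $\rho$. For even $m$ the measures $\varrho_0$ and $\varrho_1$ give the sum and the difference of the two halves of $\rho$. In both cases $\theta\ge\vartheta/m$.
\end{proof}

\subsection{From the solution to the linear system}

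\begin{lemma}\label{Cl}
Suppose that $u_n^2$ and $v_n$, for $|n|\le m+1$, continue analytically along a path $\Gamma$, with $u_n^2\ne0$ on $\Gamma$. Then all the $s_k$ continue along $\Gamma$.
\end{lemma}

\begin{proof}
For $t>0$ the series \eqref{R} for $\Psi_0$ and $\Psi_1$ define entire functions of $x$. Use $L\Psi=\ld\Psi$ to eliminate $\Psi_2,\dots,\Psi_{m+1}$ from $\dot\Psi=U\Psi$. This gives a linear differential system in $t$ for $(\Psi_0,\Psi_1)$, with coefficients polynomial in $\ld$ and holomorphic along $\Gamma$. So the pair continues along $\Gamma$, holomorphically in $x\ne0$. It remains entire in $x$, because its negative Laurent coefficients vanish near $t_0$. Also $\Psi_0(0,t)=R_{00}(t)$ never vanishes, because $\dot R_{00}=\cP_0R_{00}$.

For $|\ld|\le1$ the propagator of the system is uniformly bounded. Hence, for $1\le i\le m$, the functions
\[
b_i(t)=\int_{|x|\le1}\ld^i\Psi_0^2\,e^{-2t\ld^m}d\rho=(L^i)_{00}-\int_{|x|>1}\ld^i\Psi_0^2\,e^{-2t\ld^m}d\rho
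\]
continue along $\Gamma$, by the second expression.

Let $\mathcal A$ be the Banach algebra of functions continuous on $|x|\le1$ and holomorphic inside. For $a\in\mathcal A$, let $\ell_i(t)a$ be the Taylor coefficient of $x^{m-i}$ in $a/\Psi_0^2$. Then
\[
\ld^ma=\Psi_0^2\sum_{i=1}^m(\ell_i(t)a)\,\ld^i+Z(t)a,\qquad Z(t)a\in\mathcal A .
\]
The functionals $\ell_i(t)$ and the operator $Z(t)$ are bounded, and they are holomorphic along $\Gamma$. For $t$ near $t_0$, the functional $\Phi_t(a)=\int_{|x|\le1}a\,e^{-2t\ld^m}d\rho$ satisfies
\[
\dot\Phi_t=-2\,\Phi_t\circ Z(t)-2\sum_{i=1}^mb_i(t)\,\ell_i(t).
\]
This is a linear equation in the Banach space $\mathcal A^*$, so $\Phi_t$ continues along $\Gamma$. For $k\ge0$, the difference $s_k(t)-\Phi_t(x^k)$ is entire. The remaining $s_k$ follow by differentiation.
\end{proof}

\subsection{Proof of Theorem \ref{sing}}

(a) If $\theta=0$, use Step 3 of Theorem \ref{main}. If $\theta>0$, we are in case (I), and we use Lemmas \ref{B} and \ref{A}. In either case $g^{(0)}-I$ is holomorphic in trace norm on $\Sigma=\{|\arg t|<\frac\pi2+m\theta\}$. So $\tau$ is holomorphic and $\kappa$ is meromorphic on $\Sigma$, and \eqref{sol} gives (a).

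\smallskip
(c) Suppose that such an $\eta_*$ exists. Zeros and poles are isolated, so we may move $\eta_*$ slightly along its line and join $t_0$ to $e^{\eta_*}$ by a path in $\Re t>0$ as in Lemma \ref{Cl}. Then $s_0$ continues across a point of the imaginary axis.

Up to an entire function, $s_0(t)=\sum_{k\ge1}a_ke^{-t\xi_k}$. The exponents come from finitely many geometric progressions with the same ratio, so $\inf\xi_{k+1}/\xi_k>1$. By \eqref{unfold}, $\sum a_k<\infty$ and $a_k\ge\exp(-K\log^2\xi_k)$ for large $k$. The abscissa of convergence is therefore $0$. The Fabry--P\'olya gap theorem \cite{Le} states that the line of convergence of a Dirichlet series is a natural boundary when $\xi_k/k\to\infty$ and $\inf(\xi_{k+1}-\xi_k)>0$. This is a contradiction.

\smallskip
(b) By (c) we may assume case (I). Suppose that $\theta<\infty$ and that $H^2,G$ are meromorphic in a wider strip. Let $t_*\in\partial\Sigma$. Choose a disc $\Delta$ about $t_*$ such that, for $|n|\le m+1$, the functions $u_n^2,u_n^{-2},v_n$ are holomorphic in $\Delta\setminus\{t_*\}$. By Lemma \ref{Cl} the $s_k$ continue along every path in this punctured disc. We show that they are single-valued there.

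Let $\Gamma$ run through $\Sigma$ into $\Delta$ and then once around $t_*$. By Lemma \ref{A}, for $N$ large, \eqref{R} continues the rows $n\ge N$ of $R$ along $\Gamma$, and row $n$ of $R-I$ has norm $O(q^{mn})$. Thus $R^{(N)}=(R_{jk})_{j,k\geq N}$ is invertible. The identity $R^{(N)}g^{(N)}(R^{(N)})^T=I$ persists along $\Gamma$, as do the rows $n>N$ of $LR=RL_0$. By \eqref{uv}, $u_n/q^n=1+O(q^{mn})$. Since $u_n^2$ and $v_n$ are single-valued, $u_n$ and $v_n$ return to their values after the circuit.

Let $X$ be the difference between the values of $R^{(N)}$ after and before the circuit. Then $LX=XL_0$ in the rows $n>N$. Suppose that $X\ne0$, and let $j\ge0$ index its lowest non-zero diagonal. The entry $(n,n+j-1)$ of this identity gives
\[
X_{n,n+j}=q^{-j}\,\frac{u_{n-1}}{q^{n-1}}\,X_{n-1,n-1+j}\qquad(n>N).
\]
The product $\prod_{n\geq N}u_n/q^n$ converges to a non-zero limit, while $X_{n,n+j}\to0$. So this diagonal vanishes, a contradiction. Hence $R^{(N)}$ is single-valued, and so is $g^{(N)}$. By \eqref{TST} the $s_k$ with $k\ge2N$ are single-valued, and by differentiation so are all the $s_k$.

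By \eqref{pant}, each $s_k$ now has single-valued antiderivatives of every order in the punctured disc. Integration by parts gives $\oint(t-t_*)^js_k\,dt=0$ for all $j\ge0$. So every $s_k$ is holomorphic in $\Delta$.

This holds at every $t_*\in\partial\Sigma$. By compactness of $\partial\Sigma\cap\{q^m\le|t|\le1\}$ and the second relation of \eqref{pant}, the $s_k$ extend to a wider sector. This contradicts Lemma \ref{B}. \qed

\section{Lax Pairs}

For $\en=1$ and in the normalisation \eqref{red}, the Lax pair of \cite{JS} can be written as
\begin{equation}\label{lax}
\zeta\phi=H\ol\phi+G\phi+\ul H\,\ul\phi,\qquad \phi_\eta+\tfrac1m\zeta\phi_\zeta=\sum_{|k|\le m}A_{0k}\,\phi(\zeta,\eta+kh),
\end{equation}
where $A=U-L^m$ is evaluated on the shifts of $H,G$. The functions of Section 3 solve it. Put $t=e^\eta$ and $x=t^{1/m}/\zeta$, fix a branch of $\log\zeta$, and let
\[
\chi(x)=x^{-1/2}\exp\Bigl(\frac{\log^2x}{2\log q}\Bigr),\qquad \phi(\zeta,\eta)=\chi(x)\,e^{-\zeta^m}\Psi_0(x,t).
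\]
We have $\chi(qx)=x\chi(x)$ and $\Psi_{n+1}(x,t)=x\Psi_n(qx,q^mt)$. Therefore
\[
\phi(\zeta,\eta+nh)=\chi(x)e^{-t\ld^m}\Psi_n(x,t).
\]
At fixed $x$, $t\partial_t=\partial_\eta+\frac1m\zeta\partial_\zeta$. So \eqref{lax} follows from $L\Psi=\ld\Psi$ and $\dot\Psi=U\Psi$.

\begin{remark}
For $x>0$, the measure $\chi^{-2}\rho$ is invariant under $x\mapsto qx$. This periodic measure plays the part of the monodromy data. It is infinite-dimensional, whereas the monodromy data of a Painlev\'e equation are two-dimensional.
\end{remark}

\section{Conclusions and Remarks}

Theorem \ref{main} replaces the indication of integrability in \cite{JS} by an invertible transform, valid for every flow and every non-zero delay. It gives all real solutions that are bounded as $\eta\to-\infty$.

Theorem \ref{sing} shows where the analogy with the Painlev\'e equations ends. Every width from $\pi$ to $\infty$ occurs as the exact width of a strip of meromorphy. Entire periodic densities give an infinite-dimensional family of solutions meromorphic on $\C$. Finitely many orbits give natural boundaries, and these are movable, since \eqref{red} is invariant under complex translations of $\eta$. For even $m$, multiplying $(H,G)$ by $e^{i\pi/m}$ carries these examples to $\en=-1$. Thus no member of the hierarchy with $ch\ne0$ has the Painlev\'e property, although each has a Lax pair.

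We have not classified solutions that are unbounded as $\eta\to-\infty$, and we have not considered the travelling wave case $c=0$.

\end{document}
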